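\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\XX}{\mathcal X}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[Far field behavior of temperature and entropy]{Sharp far field behavior of the temperature and the entropy for the compressible Navier--Stokes equations with fast decay density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a viscous and heat conductive ideal gas whose initial density $\rho_0$ decays fast at infinity. In one dimension, Li and Xin proved that the temperature becomes uniformly positive at once if $\rho_0=O(|x|^{-4})$, and asked about the rates between $2$ and $4$. We show that the exact condition is $\int|x|\rho_0\,dx<\infty$, and that the entropy equals $-R\log\rho+O(1)$ for every rate greater than $2$. In two dimensions, we prove uniform positivity whenever $\rho_0$ has a finite logarithmic moment. In three dimensions, for every rate greater than $2$, the temperature at once becomes comparable to $(1+|x|)^{-1}$, and the entropy is bounded at positive times if and only if $\rho_0$ is comparable to $(1+|x|)^{-1/(\gamma-1)}$. This criterion also holds for all densities of finite mass. Hence three-dimensional strong solutions with finite mass and bounded entropy exist if and only if $\gamma<\frac43$. The main tool is a barrier built from a Newtonian potential transported by the flow.
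\end{abstract}

\maketitle

\section{Introduction}

A viscous and heat conductive ideal gas in $\RR^N$, $N\in\{1,2,3\}$, is described by
\begin{align}
\partial_t\rho+\dv(\rho u)&=0,\label{eqr}\\
\rho(\partial_tu+(u\cdot\nabla)u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla p&=0,\label{equ}\\
c_v\rho(\partial_t\theta+u\cdot\nabla\theta)+p\dv u-\kappa\Delta\theta&=\mathscr Q(\nabla u),\label{eqt}
\end{align}
with density $\rho\ge0$, velocity $u$, temperature $\theta\geq0$, pressure $p=R\rho\theta$, and
$$
\mathscr Q(\nabla u)=\frac\mu2|\nabla u+(\nabla u)^T|^2+\lambda(\dv u)^2.
$$
All coefficients are constant, and $R,c_v,\kappa,\mu$, and $2\mu+N\lambda$ are positive. Put $\gamma=1+R/c_v$. Where $\rho$ and $\theta$ are positive, the specific entropy is
\begin{equation}\label{ENT}
s=c_v\Big(\log\frac RA+\log\theta-(\gamma-1)\log\rho\Big),
\end{equation}
with a constant $A>0$. Thus $s$ is bounded exactly when $\theta$ is comparable to $\rho^{\gamma-1}$.

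Strong solutions with far field vacuum are known to exist in each dimension. For $N=3$, they were constructed locally in time by Cho--Kim \cite{CK}, and globally for small data by, among others, Li \cite{Li}. For $N=2$, see Wang \cite{W} and Fan--Song--Wang \cite{FSW}. For $N=1$, they are global for large data, see Li--Xin \cite{LXCPAM,LX}. The solution spaces in these works do not control the ratio $\theta/\rho^{\gamma-1}$. Lower bounds of the temperature in bounded domains, under other constitutive laws, can be found in Baer--Vasseur \cite{BV} and Feireisl \cite{Fei}.

The behavior of the entropy near a far field vacuum was investigated in a series of papers by Li and Xin. In \cite{LXADV,LXCPAM,LX3D}, they proved, for $N=1$ and $N=3$ and under suitable weighted assumptions on the data, that a bounded entropy stays bounded if the initial density $\rho_0$ decays no faster than $|x|^{-2}$. The work closest to the present one is \cite{LX}, which treats fast decay for $N=1$. It contains two results on this matter. If $\rho_0=O(|x|^{-\ell})$ with $\ell>2$, then $s\notin L^\infty(\RR\times(0,T))$ for every $T>0$. If $\ell\ge4$, then $\inf_x\theta(x,t)>0$ for every $t>0$, and the limit points of $s/(-\log\rho)$ at infinity lie in $[R,\infty)$. Two problems are left open there: whether the second result holds for $2<\ell<4$, and what happens for $N\geq2$.

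In this paper we solve the first problem, with the optimal condition on $\rho_0$, and we treat the dimensions two and three. It turns out that the one-dimensional unboundedness theorem does not carry over unchanged to $\RR^3$. If $\gamma<\frac32$, there is exactly one fast decay rate for which the entropy is bounded.

We write $\jp x=1+|x|$, $B_r=\{|x|<r\}$, and $\|\cdot\|_q$ for the spatial $L^q$ norm. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$ for some constant $C$. The time $T$ is finite, and $\rho_0$ is always nonnegative, bounded, continuous, and not identically zero.

\begin{definition}\label{DEF}
A triple $(\rho,u,\theta)$ is an admissible solution on $[0,T]$ with data $(\rho_0,u_0,\theta_0)$ if
\begin{gather*}
\rho,u\in C(\RR^N\times[0,T]),\qquad\nabla u\in L^1(0,T;L^\infty),\\
0\le\theta\in C(\RR^N\times(0,T]),\qquad\theta_t,\nabla\theta,\nabla^2\theta\in L^2_{\rm loc}(\RR^N\times(0,T]),
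\end{gather*}
if \eqref{eqr} and \eqref{eqt} hold in the sense of distributions, and if $(\rho,u,\rho\theta)$ tends to $(\rho_0,u_0,\rho_0\theta_0)$ in the same sense as $t\to0$.
\end{definition}

To exclude a cold gas in rigid motion, we assume that
\begin{equation}
\rho_0\theta_0\not\equiv0\quad\text{or}\quad\nabla u_0+(\nabla u_0)^T\not\equiv0.\tag{H0}
\end{equation}
Our main condition on the density is
\begin{equation}
\begin{cases}
\displaystyle\int_\RR|x|\rho_0\,dx<\infty,&N=1,\\[8pt]
\displaystyle\int_{\RR^2}\rho_0\log\jp x\,dx<\infty,&N=2,\\[8pt]
\displaystyle\lim_{r\to\infty}\sup_{x\in\RR^3}\int_{|z|>r}\frac{\rho_0(z)}{|x-z|}\,dz=0,&N=3.
\end{cases}\tag{H1}
\end{equation}
For $N=3$, the H\"older inequality gives (H1) whenever $\rho_0\in L^q$ for some $q\in[1,\frac32)$, and in particular whenever the mass is finite. In each dimension, (H1) follows from
\begin{equation}
\rho_0(x)\le C\jp x^{-\ell}\quad\text{for some }\ell>2.\tag{H2}
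\end{equation}

Our first theorem is a lower bound of the temperature. It allows interior vacuum, and it needs neither derivatives of $\rho_0$ nor a far field condition on $\theta$.

\begin{theorem}\label{THMLOW}
Let $(\rho,u,\theta)$ be an admissible solution, and assume (H0) and (H1). Then, for each $t_0\in(0,T)$, there is $c>0$ such that, on $\RR^N\times[t_0,T]$,
$$
\theta\ge c\quad\text{if }N=1,2,\qquad\qquad\theta\ge c\jp x^{-1}\quad\text{if }N=3.
$$
In particular, for $N=1,2$, one has $s\ge-R\log\rho-C$ on the part of this set where $\rho>0$, and $s(\cdot,t)$ is unbounded for every $t\in(0,T]$.
\end{theorem}

\begin{remark}
The two-dimensional solutions in \cite[Theorem 1.1]{FSW} are admissible and have $|x|\rho_0\in L^1$. Under (H0), their temperature is therefore uniformly positive at each positive time.
\end{remark}

The proof in \cite{LX} uses the Kelvin transform and a Hopf type lemma, and it needs $\ell\ge4$ to keep the transformed coefficients bounded. We use a different idea. If $-\tau''=\rho_0$, then $t-\tau(x)$ solves the model equation $\rho_0w_t=w_{xx}$, and $\tau$ can be taken uniformly small near $+\infty$ precisely when $\int^\infty x\rho_0\,dx<\infty$. For this linear equation the observation is classical: it is Feller's test for an entrance boundary \cite{Fel}. Likewise, (H1) for $N=3$ is the Kato condition at infinity from potential theory, see Zhao \cite{Z}. We take for $\tau$ a potential of the distant part of the moving density. The Lipschitz bound of $u$ then makes the material derivative of $\tau$ small as well.

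For $N=1$, let $X(y,t)$ be the particle path with $X(y,0)=y$, and set $J=X_y$, $v=u(X,t)$, $\vartheta=\theta(X,t)$, and $\nu=2\mu+\lambda$. The system takes the form
\begin{equation}\label{LAG}
J_t=v_y,\quad\rho_0v_t=G_y,\quad c_v\rho_0\vartheta_t-\kappa\Big(\frac{\vartheta_y}J\Big)_y=v_yG,\qquad G:=\frac{\nu v_y-R\rho_0\vartheta}J,
\end{equation}
with $(J,v,\vartheta)|_{t=0}=(1,u_0,\theta_0)$. Suppose that
\begin{equation}\label{RHO1}
0<\rho_0\in L^1\cap W^{2,\infty},\qquad|\rho_0'|+|\rho_0''|\le C\rho_0.
\end{equation}
By a one-dimensional \emph{strong solution} we mean a solution of \eqref{LAG} with $\vartheta\ge0$, $\inf J>0$, and
\begin{equation}\label{REG1}
\begin{gathered}
J_y,\,v_y\in L^\infty(0,T;H^1),\qquad\sqrt{\rho_0}\,(v,v_t,\vartheta,\vartheta_y)\in L^\infty(0,T;L^2),\\
v_{yt}\in L^2(0,T;L^2),\qquad\vartheta_y,\,\rho_0\vartheta_t\in L^2(0,T;H^1).
\end{gathered}
\end{equation}
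By \cite[Theorem 1.1]{LX}, such a solution exists for every $T$ if $\theta_0\ge0$,
$$
\sqrt{\rho_0}\,(u_0,u_0^2,\theta_0,\theta_0',\theta_0''),\ u_0',\ u_0'',\ \frac{(\nu u_0'-R\rho_0\theta_0)'}{\sqrt{\rho_0}}\in L^2,\qquad\varliminf_{y\to\pm\infty}\frac{|u_0'|}{\sqrt{\rho_0}}<\infty.
$$
The second theorem shows that (H1) is optimal for $N=1$ and identifies the entropy up to a bounded term.

\begin{theorem}\label{THM1D}
Let $N=1$, assume \eqref{RHO1} and (H0), and let $(J,v,\vartheta)$ be a strong solution.

(i) If $\int|y|\rho_0\,dy<\infty$, then $\inf_y\vartheta(y,t)>0$ for all $t\in(0,T]$.

(ii) If $\int|y|\rho_0\,dy=\infty$ and $\int|y|\rho_0(u_0^2+\theta_0)\,dy<\infty$, then $\inf_y\vartheta(y,t)=0$ for all $t\in[0,T]$.

(iii) If (H2) holds, then $\vartheta\asymp1$ and $|s+R\log\rho_0|\le C$ on $\RR\times[t_0,T]$, for each $t_0\in(0,T)$, where $s$ is written in the variables $(y,t)$. In particular,
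$$
\lim_{|y|\to\infty}\frac{s(y,t)}{-\log\rho_0(y)}=R,\qquad\forall t\in(0,T].
$$
\end{theorem}

\begin{remark}
Any $u_0,\theta_0\in C_c^\infty$ with $\theta_0\ge0$ satisfy the existence conditions and the second assumption of (ii). Hence, for a density as in \eqref{RHO1}, all solutions satisfying (H0) acquire a uniformly positive temperature if and only if $\int|y|\rho_0\,dy<\infty$. For the tail $|y|^{-2}(\log|y|)^{-\sigma}$, this means $\sigma>1$. Since $\sqrt{\rho_0}\vartheta$ is bounded by \eqref{RHO1}--\eqref{REG1}, in case (i) the limit points of $s/(-\log\rho_0)$ lie in $[R,R+\frac{c_v}2]$. So both conclusions of \cite[Theorem 1.3]{LX} hold under the first moment condition.
\end{remark}

For $N=3$, we use the class of \cite{CK,LX3D}. Let $D_0^1=\{f\in L^6:\nabla f\in L^2\}$ and $D^{2,q}=\{f\in L^1_{\rm loc}:\nabla^2f\in L^q\}$. A three-dimensional \emph{strong solution} is a solution of \eqref{eqr}--\eqref{eqt} with $\rho,\theta\ge0$ such that, for some $q\in(3,6]$,
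\begin{equation}\label{REG3}
\begin{gathered}
\rho\in C([0,T];H^1\cap W^{1,q}),\\
u,\theta\in C([0,T];D_0^1\cap D^{2,2})\cap L^2(0,T;D^{2,q}),\\
u_t,\theta_t\in L^2(0,T;D^1_0),\qquad\sqrt\rho u_t,\sqrt\rho\theta_t\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}
By \cite{CK}, it exists for some $T>0$ if $\rho_0\in H^1\cap W^{1,q}$, $u_0,\theta_0\in D_0^1\cap D^{2,2}$, $\theta_0\geq0$, and
\begin{equation}\label{COM}
\mu\Delta u_0+(\mu+\lambda)\nabla\dv u_0-R\nabla(\rho_0\theta_0),\quad\kappa\Delta\theta_0+\mathscr Q(\nabla u_0)\ \in\ \sqrt{\rho_0}\,L^2.
\end{equation}
By \cite[Theorem 1.1]{Li}, it is global if, in addition, $2\mu>\lambda$ and
$$
\mathscr N_0:=\|\rho_0\|_\infty\big(\|\rho_0\|_3+\|\rho_0\|_\infty^2\|\sqrt{\rho_0}u_0\|_2^2\big)\big(\|\nabla u_0\|_2^2+\|\rho_0\|_\infty\|\sqrt{\rho_0}E_0\|_2^2\big)
$$
is below a positive constant depending only on the coefficients. Here $E_0=\frac12|u_0|^2+c_v\theta_0$.

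\begin{theorem}\label{THM3D}
Let $N=3$, assume (H0), and let $(\rho,u,\theta)$ be a strong solution.

(i) If $\rho_0\theta_0\in L^1$ and $\inf_x\jp x\theta(x,t)>0$ for some $t$, then $\int\jp x^{-1}\rho_0\,dx<\infty$.

(ii) If (H2) holds, then $\theta\asymp\jp x^{-1}$ on $\RR^3\times[t_0,T]$ for each $t_0\in(0,T)$. If moreover $\theta_0\asymp\jp x^{-1}$, one can take $t_0=0$.
\end{theorem}

\begin{remark}
If $\rho_0$ is radial, or if $\rho_0=O(|x|^{-2})$, then (H1) is equivalent to $\int\jp x^{-1}\rho_0\,dx<\infty$. In the first case this is Newton's theorem. In the second, the region $|x-z|<\delta|z|$ contributes $O(\delta^2)$ to the integral in (H1), and the rest at most $\delta^{-1}\int_{|z|>r}|z|^{-1}\rho_0\,dz$. By (i), condition (H1) in Theorem \ref{THMLOW} is optimal within both classes.
\end{remark}

The last theorem determines when the entropy is bounded in $\RR^3$. We regard $s$ as a function on $\{\rho>0\}$; the temperature is positive for $t>0$ by Lemma \ref{LEMPOS} below.

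\begin{theorem}\label{THMENT}
Let $N=3$, assume (H0), and let $(\rho,u,\theta)$ be a strong solution. Suppose either that (H1) holds, or that $\rho_0=o(|x|^{-2})$ and $\gamma\ne\frac32$. Then the following are equivalent:

(a) $s$ is bounded for $t_1\le t\le t_2$, for some $0<t_1<t_2\le T$;

(b) $s$ is bounded for $t_0\le t\le T$, for every $t_0\in(0,T)$;

(c) $\rho_0\asymp\jp x^{-\frac1{\gamma-1}}$ on $\RR^3$.

\noindent If (c) holds and the initial entropy is bounded, then $s\in L^\infty(\RR^3\times(0,T))$.
\end{theorem}

\begin{corollary}\label{COR}
Let $N=3$.

(i) If $1<\gamma<\frac32$, there are strong solutions satisfying (H0) and (H2) with $s\in L^\infty(\RR^3\times(0,T))$. If also $2\mu>\lambda$, there are global solutions with this property for every finite $T$.

(ii) A strong solution of finite mass, which satisfies (H0) and has bounded entropy on some time interval, exists if and only if $\gamma<\frac43$.
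\end{corollary}

\begin{remark}
(i) Let $\rho_0\asymp\jp x^{-\ell}$ with $\ell>2$. For $\gamma=\frac53$, the entropy is unbounded at every positive time. For $\gamma=\frac75$, the same is true unless $\ell=\frac52$. In that case the entropy is bounded at every positive time, even if it is unbounded initially.

(ii) We do not prove that (H1) is necessary for $N=2$. Also, for $\gamma=\frac32$, Theorem \ref{THMENT} does not cover the densities which are $o(|x|^{-2})$ but violate (H1).
\end{remark}

The upper bounds of the temperature require control of the viscous heating at the far field, although the data carry no weights beyond those of the existence theory. For $N=1$, this comes from energy estimates with weights that grow in time. For $N=3$, it comes from an exterior estimate for the Lam\'e system and a second transported potential.

Section \ref{SECCOM} contains a comparison principle and some barriers. Theorems \ref{THMLOW}, \ref{THM1D}, and \ref{THM3D} are proved in Sections \ref{SECLOW}, \ref{SEC1D}, and \ref{SEC3D}, respectively, and Theorem \ref{THMENT} and its corollary in Section \ref{SECENT}. The positive constants $c$ and $C$ may depend on the solution and on the time interval under consideration.

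\section{A comparison principle and some barriers}\label{SECCOM}

Let $(\rho,u,\theta)$ be an admissible solution. Set $k=\kappa/c_v$ and
\begin{gather*}
\dot f=f_t+u\cdot\nabla f,\qquad\LL f=\rho\dot f-k\Delta f,\\
a(t)=3\gamma\big(|u(0,t)|+\|\nabla u(t)\|_\infty\big),\qquad\alpha(t)=\int_0^ta\,dt'.
\end{gather*}
Then $\alpha(T)<\infty$, $(\gamma-1)|\dv u|\le a$, and
\begin{equation}\label{LIP}
|u(x,t)-u(z,t)|\le a(t)|x-z|,\qquad|u(x,t)|\le a(t)\max\{1,|x|\}.
\end{equation}
Hence the flow $X(y,t)$ of $u$ and its Jacobian $J$ satisfy, uniformly on $[0,T]$,
\begin{equation}\label{FLOW}
\begin{gathered}
|X(y,t)-X(y',t)|\asymp|y-y'|,\qquad\jp{X(y,t)}\asymp\jp y,\\
J\asymp1,\qquad\rho(X(y,t),t)J(y,t)=\rho_0(y).
\end{gathered}
\end{equation}
Since $2\mu+N\lambda>0$, one has $\mathscr Q(\nabla u)\ge c|\nabla u+(\nabla u)^T|^2$. Thus \eqref{eqt} gives
\begin{equation}\label{SUPSUB}
\LL(e^\alpha\theta)\ge0,\qquad\LL(e^{-\alpha}\theta)\le C|\nabla u|^2.
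\end{equation}

We will use cut-off functions that move with the gas. Fix $\chi_0\in C_c^\infty(B_2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $B_1$, and define $\chi_M$ by $\chi_M(X(y,t),t)=\chi_0(y/M)$. For large $M$,
\begin{equation}\label{CHI}
\dot\chi_M=0,\qquad|\nabla\chi_M|\le CM^{-1}\mathbf 1_{\Sigma_M},\qquad\Sigma_M:=\{M/C\le|x|\le CM\}.
\end{equation}
The next proof uses the cut-off argument of Berestycki--Caffarelli--Nirenberg \cite{BCN}.

\begin{lemma}\label{LEMCOM}
Let $D$ be $\RR^N$ or the complement of a closed ball, and let $0\le t_1<t_2\le T$. Let $f\in C(\overline D\times[t_1,t_2])$ satisfy $f_t\in L^1_{\rm loc}$ and $\nabla f,\nabla^2f\in L^2_{\rm loc}$ in $D\times(t_1,t_2]$, and
\begin{equation}\label{GROW}
\int_{t_1}^{t_2}\!\!\int_{D\cap B_M}f_+^2\,dxdt=O(M^2)\quad\text{as }M\to\infty.
\end{equation}
If $\LL f\le0$ a.e.\ in $\{f>0\}$, and $f\le0$ both for $t=t_1$ and for $x\in\partial D$, then $f\le0$.
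\end{lemma}

\begin{proof}
Let $\delta>0$ and $g=(f-\delta)_+$, extended by zero outside $D$. The function $\chi_M^2g$ has compact support in $D\times(t_1,t_2]$. Multiplying $\LL f$ by it and using \eqref{FLOW}, \eqref{CHI}, and \eqref{GROW}, one gets, for $t\le t_2$,
\begin{align*}
\frac12\int\rho\chi_M^2g^2\,dx\,(t)+k\int_{t_1}^t\!\int\chi_M^2|\nabla g|^2&\le2k\int_{t_1}^{t_2}\!\!\int\chi_Mg|\nabla g||\nabla\chi_M|\\
&\le C\|\chi_M\nabla g\|_{L^2(\Sigma_M\times(t_1,t_2))}.
\end{align*}
Taking $t=t_2$ shows that $\nabla g\in L^2(\RR^N\times(t_1,t_2))$. The right-hand side therefore tends to zero as $M\to\infty$, so $\nabla g=0$ and $\rho g=0$. As $\rho(\cdot,t)\not\equiv0$, it follows that $g=0$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{LEMPOS}
Under (H0), $\theta>0$ on $\RR^N\times(0,T]$.
\end{lemma}

\begin{proof}
Let $w=e^\alpha\theta$, and suppose that $w(x_1,t_1)>0$ for some $t_1>0$.

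\textbf{Step 1. Positivity at time $t_1$.} Choose $\delta\in(0,t_1)$ and $c>0$ such that $w\ge c$ for $|x-x_1|\le\delta$ and $t_1-\delta\le t\le t_1$. For $L>\delta$ and $t$ in this interval, set $q=L^2(t-t_1+\delta)/\delta-|x-x_1|^2$. Both $q$ and $\rho\dot q$ are bounded on $\{q>0\}$. Hence, for a large integer $j$,
$$
\LL(q_+^j)=jq_+^{j-2}\big[(\rho\dot q+2Nk)q-4k(j-1)|x-x_1|^2\big]\le0\quad\text{for }|x-x_1|>\delta.
$$
Lemma \ref{LEMCOM} gives $w\ge cL^{-2j}q_+^j$ there. Since $L$ is arbitrary, $w(\cdot,t_1)>0$ on $\RR^N$.

\textbf{Step 2. Positivity at later times.} Take $y_0$ with $\rho_0(y_0)>0$, and now set $q=\delta^2-|x-X(y_0,t)|^2$. If $\delta$ is small, \eqref{FLOW} gives $\rho\ge\rho_*>0$ on $\{q>0\}$. On this set,
$$
\LL(e^{-\Lambda t}q^2)\le e^{-\Lambda t}(-\Lambda\rho_*q^2+Cq-8k\delta^2)\le0
$$
for large $\Lambda$. By Step 1 and Lemma \ref{LEMCOM}, $w\ge ce^{-\Lambda t}q_+^2$ for $t\ge t_1$. Applying Step 1 again, one gets $w>0$ on $\RR^N\times[t_1,T]$.

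\textbf{Step 3. Conclusion.} If $\theta$ vanished on $\RR^N\times(0,t)$ for some $t>0$, then so would $\mathscr Q(\nabla u)$ by \eqref{eqt}, which contradicts (H0). So $t_1$ can be taken arbitrarily small.
\end{proof}

From now on, $h$ denotes the harmonic function
$$
h(x)=1\quad(N=1,2),\qquad\qquad h(x)=|x|^{-1}\quad(N=3,\ x\neq0).
$$
By \eqref{LIP}, $e^{-\alpha}h$ is nonincreasing along particle paths in $\{|x|>1\}$.

\begin{lemma}\label{LEMUP}
Let $N\in\{1,3\}$, assume (H2), and let $t_1\in[0,T)$. Let $w$ have the regularity and the growth required in Lemma \ref{LEMCOM}, with $D=\{|x|>1\}$ and $t_2=T$. Suppose that, for some $\ell'>2$,
$$
\LL w\le Ch|x|^{-\ell'},\qquad w(\cdot,t_1)\le Ch|x|^{\frac12}.
$$
Then $w\le Ch$ on $D\times[t_0,T]$ for each $t_0\in(t_1,T)$. If $w(\cdot,t_1)\le Ch$, one can take $t_0=t_1$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\min\{\ell,\ell'\}-2$ and $j=\frac1{2\varepsilon}$. Let $d=0$ for the first assertion and $d=1$ for the second. With $r=|x|$, set
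$$
q=d+t-t_1+r^{-\varepsilon},\qquad\Psi=e^{2\alpha}hq^{-j}.
$$
One has $\partial_rq^{-j}=\frac12r^{-1-\varepsilon}q^{-j-1}$, so $|u\cdot\nabla\Psi|\le2a\Psi$, and
$$
\partial_r^2q^{-j}=-\frac12r^{-2-\varepsilon}q^{-j-1}\Big[1+\varepsilon-\Big(\frac12+\varepsilon\Big)\frac{r^{-\varepsilon}}q\Big]\le-\frac14r^{-2-\varepsilon}q^{-j-1}.
$$
For $N=1,3$, it holds that $\Delta(hq^{-j})=h\,\partial_r^2q^{-j}$. Since $\rho\le Cr^{-\ell}$ and $q\le T+2$, there is $L>1$ such that
$$
\LL\Psi\ge e^{2\alpha}hq^{-j-1}\Big(\frac k4r^{-2-\varepsilon}-j\rho\Big)\ge chr^{-2-\varepsilon}\quad\text{for }r\ge L.
$$
At $t=t_1$, one has $\Psi\ge hr^{1/2}$ if $d=0$, and $\Psi\ge2^{-j}h$ if $d=1$. Lemma \ref{LEMCOM} gives $w\le C\Psi$ for $r\ge L$. This proves both assertions, as $w$ is bounded for $1\le r\le L$.
\end{proof}

\section{Lower bound of the temperature: proof of Theorem \ref{THMLOW}}\label{SECLOW}

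\begin{proposition}\label{PROPTAU}
Assume (H1). For each $\varepsilon>0$, there are $L>2$ and a continuous function $\tau$ on $\{|x|\ge L\}\times[0,T]$, with $\tau_t\in L^1_{\rm loc}$ and $\nabla\tau,\nabla^2\tau\in L^2_{\rm loc}$, such that
$$
-\Delta(h\tau)=h\rho,\qquad0\le\tau\le\varepsilon,\qquad|\dot\tau|\le\varepsilon a(t).
$$
\end{proposition}

\begin{proof}
\textbf{Step 1. The kernel.} For $|x|,|z|>2$ and $x\neq z$, define $K$ and $\overline K$ by
$$
\begin{array}{lll}
K=\frac12(|x|+|z|-|x-z|),\quad&\overline K=|z|,&N=1,\\[6pt]
K=\dfrac1{2\pi}\log\dfrac{|x||z|}{|x-z|},&\overline K=2\log|z|+\dfrac1{|x-z|},\quad&N=2,\\[12pt]
K=\dfrac{|x|}{4\pi|z||x-z|},&\overline K=\dfrac1{|z|}+\dfrac1{|x-z|},&N=3.
\end{array}
$$
In each case $-\Delta_x(h(x)K)=h(z)\delta_z$ in $\{|x|>2\}$. We claim that
\begin{equation}\label{KER}
0\le K\le\overline K,\qquad\Big|\frac d{dt}K(x(t),z(t))\Big|\le a(t)\overline K(x(t),z(t)),
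\end{equation}
for any two particle paths $x(t)$, $z(t)$ outside $\overline{B_2}$. By \eqref{LIP}, the logarithmic derivatives of $|x(t)|$, $|z(t)|$, and $|x(t)-z(t)|$ are bounded by $a$ in absolute value.

For $N=1$, $K$ equals $\min\{|x|,|z|\}$ if $xz>0$ and vanishes otherwise, which gives \eqref{KER}. For $N=2$, one has $K\ge0$ because $|x-z|\le|x||z|$, and $K\le\overline K$ because $|x|\le|z|(1+|x-z|)$. The derivative is at most $\frac3{2\pi}a\le a\overline K$. For $N=3$, the triangle inequality gives $4\pi K\le\overline K$, and the derivative is at most $3aK$. This proves \eqref{KER}.

\textbf{Step 2. The potential.} For large $r$, let $\sigma(\cdot,t)$ equal $\rho(\cdot,t)$ on the image of $\{|y|>r\}$ under $X(\cdot,t)$, and zero elsewhere. By \eqref{FLOW}, $\sigma$ vanishes on $B_3$, and $\sigma=\rho$ for $|x|\ge L$, for some $L=L(r)>3$. Moreover,
\begin{equation}\label{SMALL}
\sup_{|x|>2,\ 0\le t\le T}\int\overline K(x,z)\sigma(z,t)\,dz\to0\quad\text{as }r\to\infty.
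\end{equation}
This follows from (H1) and \eqref{FLOW} after the substitution $z=X(y,t)$. For $N=2$, one also uses $\int\sigma|x-z|^{-1}dz\le C\|\sigma\|_1^{1/2}\|\sigma\|_\infty^{1/2}$. Fix $r$ such that the supremum in \eqref{SMALL} is at most $\varepsilon$, and set, for $|x|>2$,
$$
\tau(x,t)=\int K(x,z)\sigma(z,t)\,dz=\int_{|y|>r}K(x,X(y,t))\rho_0(y)\,dy.
$$
The first formula gives $0\le\tau\le\varepsilon$ and $-\Delta(h\tau)=h\sigma$. By interior elliptic estimates, $\tau(\cdot,t)$ is bounded in $W^{2,q}_{\rm loc}$ for each finite $q$, uniformly in $t$. The second formula, \eqref{KER}, and the Fubini theorem show that $\tau$ is absolutely continuous along each particle path, with derivative bounded by $\varepsilon a$. These two facts imply that $\tau$ is continuous and that $\tau_t=\dot\tau-u\cdot\nabla\tau\in L^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMLOW}]
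Choose $\varepsilon>0$ with $\varepsilon(1+\alpha(T))\le kt_0/4$, and take $L$ and $\tau$ from Proposition \ref{PROPTAU}. For $|x|\ge L$ and $t_0/2\le t\le T$, set
$$
q=t-\frac{t_0}2-\frac{\tau+\varepsilon\alpha}k,\qquad\psi=e^{-\alpha}hq.
$$
Then $\dot q\le1$ and $k\Delta(hq)=h\rho$. Since $e^{-\alpha}h$ is nonincreasing along particle paths,
$$
\LL\psi\le e^{-\alpha}\big(\rho h\dot q-k\Delta(hq)\big)\le0\quad\text{in }\{q>0\}.
$$
By Lemma \ref{LEMPOS}, there is $c>0$ such that $f:=c\psi-e^\alpha\theta\le0$ for $|x|=L$. Also, $f\le0$ at $t=t_0/2$ and $\{f>0\}\subset\{q>0\}$. Finally $f_+\le Ch$, so that \eqref{GROW} holds. By \eqref{SUPSUB} and Lemma \ref{LEMCOM}, $f\le0$.

For $t\ge t_0$ one has $q\ge t_0/4$, and hence $\theta\ge ch$ for $|x|\ge L$. On $\overline{B_L}\times[t_0,T]$, Lemma \ref{LEMPOS} applies. The assertions on $s$ follow from \eqref{ENT}: for $N\le2$, the function $\rho(\cdot,t)$ is continuous, integrable, and nonzero, so it takes arbitrarily small positive values.
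\end{proof}

\section{The one-dimensional case: proof of Theorem \ref{THM1D}}\label{SEC1D}

It follows from \eqref{LAG}--\eqref{REG1} that $v_y$ is bounded, $J\asymp1$, $G\in L^\infty(0,T;H^1)$, and
\begin{equation}\label{SQRT}
|v|\le C\jp y^{\frac12},\qquad\vartheta\le C(1+\|\vartheta_y\|_2)\jp y^{\frac12}.
\end{equation}
Since $|J-1|\le\int_0^T|v_y|\,dt\in H^1(\RR)$, one has $J\to1$ as $|y|\to\infty$, uniformly in $t$. The relations $u_x=v_y/J$, $\theta_x=\vartheta_y/J$, $\theta_{xx}=(\vartheta_y/J)_y/J$, and $\dot\theta=\vartheta_t$ show that the solution is admissible in the Eulerian coordinates. Thus part (i) is a case of Theorem \ref{THMLOW}. The estimates below are written for $y>0$; the other half line is symmetric.

\subsection{Necessity of the first moment condition}

\begin{proof}[Proof of Theorem \ref{THM1D} (ii)]
Set $E=\frac12v^2+c_v\vartheta$ and $Z=\frac\nu2v^2+\kappa\vartheta\geq0$. Then $\rho_0E\in L^\infty(0,T;L^1)$ and
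$$
\rho_0E_t=F_y,\qquad F=\kappa\frac{\vartheta_y}J+vG=\frac{Z_y-R\rho_0\vartheta v}J.
$$
By \eqref{SQRT}, $\jp y^{-1}F^2$ is integrable on $\RR\times(0,T)$. Hence $\int_0^T|F(y_j,t)|\,dt\to0$ along some sequence $y_j\to\infty$.

For $L>0$, let $\phi(y,t)=\int_0^{\min\{y,L\}}J\,dz$. Then $\phi\asymp\min\{y,L\}$, $|\phi_t|\le C\phi$, and $\phi_y=J\mathbf 1_{(0,L)}$, with constants independent of $L$. In particular,
$$
-\int_0^\infty F\phi_y\,dy=Z(0,t)-Z(L,t)+R\int_0^L\rho_0\vartheta v\,dy\le C.
$$
Multiply the equation of $E$ by $\phi$, integrate over $(0,y_j)\times(0,t)$, and let $j\to\infty$. This gives
$$
\int_0^\infty\rho_0E\phi\,dy\,(t)\le\int_0^\infty y\rho_0E(y,0)\,dy+C+C\int_0^t\!\!\int_0^\infty\rho_0E\phi\,dydt'.
$$
Apply the Gr\"onwall inequality and let $L\to\infty$. Together with the same estimate for $y<0$, this yields $\int_\RR|y|\rho_0\vartheta\,dy\le C$ for all $t\in[0,T]$. Since $\int|y|\rho_0\,dy=\infty$, the infimum of $\vartheta(\cdot,t)$ is zero.
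\end{proof}

\subsection{Decay of the viscous flux and the upper bound}

In this subsection (H2) is assumed. Let $\XX_\beta$ be the space of all $f$ such that $y^\beta f\in L^2((1,\infty)\times(t_0,T))$ for every $t_0\in(0,T)$. The following is a weighted estimate of Agmon type \cite{Ag}.

\begin{lemma}\label{LEMW}
Let $\nu_0>0$ and $0<\beta<\frac12$. Suppose that $\sqrt{\rho_0}w\in L^\infty(0,T;L^2)$, $w_y\in\XX_0$, $F\in\XX_\beta$, and
$$
\rho_0w_t=\Big(\nu_0\frac{w_y}J+F\Big)_y\quad\text{in }\mathcal D'((1,\infty)\times(0,T)).
$$
Then $w_y\in\XX_\beta$, and $y^\beta\sqrt{\rho_0}w\in L^\infty(t_0,T;L^2(1,\infty))$ for every $t_0\in(0,T)$.
\end{lemma}

\begin{proof}
Take a smooth $\eta:[0,T]\to[0,\beta]$ with $\eta=0$ for $t\le t_0/2$ and $\eta=\beta$ for $t\ge t_0$. Fix $\varepsilon>0$ with $4\varepsilon+4(1+\varepsilon)\beta^2<1-\varepsilon$. By (H2), there is $Y>1$ such that
$$
|J^{-1}-1|\le\varepsilon,\qquad|\eta'|\rho_0\log y\le\varepsilon\nu_0y^{-2}\qquad\text{for }y\ge Y.
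$$
Let $\zeta$ be a smooth cut-off function, equal to $0$ for $y\le Y$ and to $1$ for $y\ge Y+1$. For $L>Y+1$, set $\phi=\zeta\min\{y,L\}^{\eta(t)}$ and $W=\phi w$.

Consider the space $\mathcal V$ of all $\varphi$ with $\varphi(1)=0$ and $\sqrt{\rho_0}\varphi,\varphi_y\in L^2(1,\infty)$. The Hardy inequality $\|\varphi/y\|_2\le2\|\varphi_y\|_2$ holds in $\mathcal V$, and it shows that compactly supported functions are dense there. Hence $W\in L^2(t_0/4,T;\mathcal V)$ and $\rho_0W_t\in L^2(t_0/4,T;\mathcal V')$. This justifies testing the equation with $\phi^2w$:
$$
\frac12\frac d{dt}\int\rho_0W^2+\nu_0\int\frac{W_y^2}J=\int\rho_0\phi\phi_tw^2+\nu_0\int\frac{\phi_y^2w^2}J-\int F(\phi W)_y.
$$
All integrals and norms here are over $(1,\infty)$. With $C$ independent of $L$, the right-hand side is at most
$$
\nu_0\big(\varepsilon+(1+\varepsilon)\beta^2\big)\Big\|\frac Wy\Big\|_2^2+C\int_Y^{Y+1}w^2+C\|y^\beta F\|_2\Big(\|W_y\|_2+\Big\|\frac Wy\Big\|_2\Big).
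$$
By the Hardy inequality and the choice of $\varepsilon$,
$$
\frac d{dt}\int\rho_0W^2+c\Big(\|W_y\|_2^2+\Big\|\frac Wy\Big\|_2^2\Big)\le C\big(1+\|y^\beta F\|_2^2\big).
$$
Integrate from a time in $(t_0/4,t_0/2)$, where $W=\zeta w$, and let $L\to\infty$. Since $|\phi w_y|\le|W_y|+|W|/y$ for $y>Y+1$, the conclusion follows.
\end{proof}

\begin{proposition}\label{PROPG}
There is $\ell'>2$ such that $G^2\le C\jp y^{-\ell'}$ a.e.\ on $\RR\times(t_0,T)$, for every $t_0\in(0,T)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The velocity.} Apply Lemma \ref{LEMW} to $w=v$ and $F=-R\rho_0\vartheta/J$. Since $y^{1/2}|F|\le C\sqrt{\rho_0}\vartheta$, one gets
\begin{equation}\label{VW}
v_y,\,G\in\XX_\beta,\qquad\forall\beta<\tfrac12.
\end{equation}
In Steps 2 and 3, we assume that $v_{yt}\in\XX_b$ for some $b\in[0,\frac12)$, and fix $b'$ with $0<b'<\frac b2+\frac14$.

\textbf{Step 2. The temperature.} Choose $\beta<\frac12$ with $2b'<b+3\beta-1$. By \eqref{VW} and the assumption on $v_{yt}$, the function $t\mapsto\int_1^\infty y^{b+\beta}v_y^2\,dy$ lies in $W^{1,1}(t_0,T)$ for every $t_0>0$, so it is bounded on $(t_0,T)$. Hence $F=-c_v^{-1}\int_y^\infty v_yG\,dz$ satisfies
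$$
|F(y,t)|\le Cy^{-\frac{b+3\beta}2}\|z^\beta G\|_{L^2(1,\infty)},
$$
and $F\in\XX_{b'}$. Lemma \ref{LEMW}, with $w=\vartheta$ and $\nu_0=k$, gives $\vartheta_y\in\XX_{b'}$.

Next, let $\phi=\zeta(y)\xi(t)\min\{y,L\}^{b'}$. Here the cut-off functions $\zeta$ and $\xi$ vanish for $y\le1$ and $t\le t_0/2$, and equal $1$ for $y\ge2$ and $t\ge t_0$, respectively. By \eqref{REG1}, the temperature equation can be tested with $\phi^2\rho_0\vartheta_t$:
\begin{align*}
&c_v\int\phi^2\rho_0^2\vartheta_t^2+\frac\kappa2\frac d{dt}\int\frac{\phi^2\rho_0\vartheta_y^2}J\\
&\qquad=\frac\kappa2\int\Big(\frac{\phi^2}J\Big)_t\rho_0\vartheta_y^2-\kappa\int(\phi^2\rho_0)_y\frac{\vartheta_y\vartheta_t}J+\int\phi^2\rho_0\vartheta_tv_yG\\
&\qquad\le\frac{c_v}2\int\phi^2\rho_0^2\vartheta_t^2+C\int_1^\infty y^{2b'}(\vartheta_y^2+G^2).
\end{align*}
We used $|\rho_0'|\le C\rho_0$, $|v_y|\le C$, and $\phi+|\phi_t|+|\phi_y|\le Cy^{b'}$. Integrating over $(t_0/2,T)$ and letting $L\to\infty$ yield $\rho_0\vartheta_t\in\XX_{b'}$.

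\textbf{Step 3. The acceleration.} By \eqref{LAG}, $w=v_t$ satisfies
$$
\rho_0w_t=(G_t)_y=\Big(\nu\frac{w_y}J-\frac{R\rho_0\vartheta_t+v_yG}J\Big)_y.
$$
By Step 2, \eqref{VW}, and Lemma \ref{LEMW},
\begin{equation}\label{ACC}
v_{yt}\in\XX_{b'},\qquad y^{b'}\sqrt{\rho_0}v_t\in L^\infty(t_0,T;L^2(1,\infty)),\quad\forall t_0\in(0,T).
\end{equation}

\textbf{Step 4. Iteration.} One has $v_{yt}\in\XX_0$ by \eqref{REG1}, and the iterates of $b\mapsto\frac b2+\frac14$ tend to $\frac12$. So \eqref{ACC} holds for every $b'<\frac12$. Since $G$ vanishes at infinity, (H2) gives
$$
G^2=\Big(\int_y^\infty\rho_0v_t\,dz\Big)^2\le C\int_y^\infty\rho_0z^{-2b'}dz\le Cy^{1-\ell-2b'},\qquad y\geq1.
$$
Take $b'$ so close to $\frac12$ that $\ell':=\ell-1+2b'>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1D} (iii)]
Choose $t_1\in(0,t_0)$ with $\vartheta_y(\cdot,t_1)\in L^2$. In the Eulerian coordinates,
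$$
c_v\LL\theta=u_xG=\nu^{-1}(G^2+R\rho\theta G).
$$
As $G$ is bounded, Proposition \ref{PROPG} shows that $w=e^{-\Lambda t}\theta$ satisfies $\LL w\le C\jp x^{-\ell'}$ for $t>t_1$, if $\Lambda$ is large. By \eqref{SQRT}, $w$ satisfies \eqref{GROW} and $w(\cdot,t_1)\le C\jp x^{1/2}$. Lemma \ref{LEMUP} gives $\theta\le C$ for $t\ge t_0$, and Theorem \ref{THMLOW} gives $\theta\ge c$. The assertions on $s$ follow from \eqref{ENT} and $J\asymp1$.
\end{proof}

\section{The temperature in three dimensions: proof of Theorem \ref{THM3D}}\label{SEC3D}

Let $(\rho,u,\theta)$ be a strong solution in $\RR^3$. By \eqref{REG3}, $u,\theta\in C([0,T];W^{1,6})$. So they are bounded and continuous, and tend to zero at infinity uniformly in $t$. Moreover, $\nabla u\in L^2(0,T;L^\infty)$ and $\sqrt\rho\dot u,\sqrt\rho\dot\theta\in L^\infty(0,T;L^2)$. In particular, the solution is admissible. Set
$$
g(y,t)=|\nabla u|(X(y,t),t).
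$$

\begin{lemma}\label{LEMLAME}
There are $c_0,C>0$ such that, for all $r\ge1$ and a.e.\ $t$,
$$
\|g(\cdot,t)\|_{L^6(|y|>r)}\le C\Big(\frac1r+\sup_{|y|>c_0r}\sqrt{\rho_0(y)}\Big).
$$
\end{lemma}

\begin{proof}
Let $\mathcal A=\mu\Delta+(\mu+\lambda)\nabla\dv$, $\zeta=1-\chi_0(\cdot/r)$, and $m=\sup_{|x|>r}\sqrt{\rho(x,t)}$. By \eqref{equ},
$$
\mathcal A(\zeta u)=f+\nabla(\zeta p),\qquad f=\zeta\rho\dot u-p\nabla\zeta+[\mathcal A,\zeta]u.
$$
Since $\|\nabla\zeta\|_3\le C$ and $\|\nabla\zeta\|_\infty+\|\nabla^2\zeta\|_3\le C/r$, one has
$$
\|f\|_2+\|\zeta p\|_6\le m\|\sqrt\rho\dot u\|_2+Cm^2\|\theta\|_6+\frac Cr(\|\nabla u\|_2+\|u\|_6)\le C\Big(m+\frac1r\Big).
$$
The Calder\'on--Zygmund estimate for the elliptic operator $\mathcal A$ and the Sobolev inequality give $\|\nabla(\zeta u)\|_6\le C(\|f\|_2+\|\zeta p\|_6)$. For large $r$, the lemma now follows from \eqref{FLOW}. For bounded $r$, it follows from $\nabla u\in L^\infty(0,T;L^6)$.
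\end{proof}

The next proposition removes the viscous heating from the temperature equation at a cost of order $\jp x^{-1}$.

\begin{proposition}\label{PROPV}
Assume that $\rho_0\le C\jp x^{-2}$. Then $\theta\le C\jp x^{-1/2}$. Moreover, there is a function $V$ with $0\le V\le C\jp x^{-1}$ such that $w=e^{-\alpha}\theta-V$ has the regularity and the growth required in Lemma \ref{LEMCOM} on $\RR^3\times[0,T]$, and $\LL w\le0$.
\end{proposition}

\begin{proof}
By Lemma \ref{LEMLAME} and \eqref{FLOW}, the $L^6$ norms of $g$ and $\nabla u$ outside $B_r$ are at most $C/(1+r)$. By interpolation with $L^2$, the norm of $|\nabla u|^2$ in $L^2(|x|>r)$ is at most $C(1+r)^{-3/2}$. Hence \eqref{eqt} gives $\|\Delta\theta\|_{L^2(|x|>r)}\le C/r$ for $r\ge1$. The Green formula on the ball of radius $r=|x|/2\geq1$ centered at $x$ yields
$$
\theta(x,t)\le Cr^{-\frac12}\|\theta\|_6+Cr^{\frac12}\|\Delta\theta\|_{L^2(|z|>r)}\le Cr^{-\frac12}.
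$$
This holds for a.e.\ $t$, and by continuity for all $t$, which proves the first assertion.

Let $g_*(y)=\operatorname*{ess\,sup}_{0<t<T}g(y,t)$. Since $|g_t|\le(|\nabla u_t|+|u||\nabla^2u|)(X,t)$, one has $g_t\in L^2(0,T;L^2)$. For $j=2,4$ and a.e.\ $y$,
$$
g_*^j\le\frac1T\int_0^Tg^j\,dt+j\int_0^Tg^{j-1}|g_t|\,dt.
$$
Therefore $g_*\in L^2$ and, for $r\ge0$,
$$
\int_{|y|>r}g_*^4\,dy\le C\int_0^T\|g\|^3_{L^6(|y|>r)}(\|g\|_2+\|g_t\|_2)\,dt\le C(1+r)^{-3}.
$$
Define
$$
U(x,t)=\int\frac{g_*^2(y')}{|x-X(y',t)|}\,dy'.
$$
It is bounded because $g_*\in L^2\cap L^4$. Splitting the integral at $|y-y'|=|y|/2$ gives
$$
U(X(y,t),t)\le\frac C{|y|}\|g_*\|_2^2+C|y|^{\frac12}\|g_*\|^2_{L^4(|y'|>|y|/2)}\le\frac C{|y|}.
$$
At $x=X(y,t)$, one has $-\Delta U=4\pi g_*^2(y)/J(y,t)\ge c|\nabla u|^2$. In particular, $U(\cdot,t)$ is bounded in $H^2_{\rm loc}$ uniformly in $t$. By \eqref{LIP}, $U$ is absolutely continuous along particle paths, with $|\dot U|\le aU$. So $U$ is continuous, $U_t\in L^1_{\rm loc}$, and $\LL(e^\alpha U)\ge c|\nabla u|^2$. In view of \eqref{SUPSUB}, one can take $V=Ce^\alpha U$ with $C$ large. Finally, \eqref{GROW} holds because $w\le\theta\le C\jp x^{-1/2}$.
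\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3D}]
(i) For $L\ge1$, let $\phi=e^{-\alpha}(1+|x|^2/L^2)^{-1/2}$. Then $\Delta\phi\le0$, and $\dot\phi\le0$ by \eqref{LIP}. Testing the second inequality in \eqref{SUPSUB} with $\phi\chi_M$ gives
$$
\int\rho e^{-\alpha}\theta\phi\chi_M\,dx\,(t)+k\int_0^te^{-\alpha}\!\int\nabla\theta\cdot\nabla(\phi\chi_M)\,dxdt'\le\|\rho_0\theta_0\|_1+C\int_0^T\|\nabla u\|_2^2\,dt'.
$$
By \eqref{CHI}, $\|\phi\nabla\chi_M\|_2\le CLM^{-1/2}$. Hence, as $M\to\infty$, the inner integral in the second term converges boundedly to $\int\nabla\theta\cdot\nabla\phi=-\int\theta\Delta\phi\ge0$. Letting next $L\to\infty$, one gets $\int\rho\theta\,dx\le C$ for all $t$. The conclusion follows from this and \eqref{FLOW}.

(ii) Apply Lemma \ref{LEMUP}, with $t_1=0$, to the function $w$ of Proposition \ref{PROPV}. This gives $\theta\le C\jp x^{-1}$ for $t\ge t_0$, and for $t\ge0$ if $\theta_0\le C\jp x^{-1}$. The lower bound for $t\ge t_0>0$ is Theorem \ref{THMLOW}. If $\theta_0\ge c\jp x^{-1}$, then $\theta$ has a positive minimum on $\overline{B_1}\times[0,T]$ by Lemma \ref{LEMPOS}. Since $\LL(e^{-\alpha}h)\le0$ for $|x|>1$, Lemma \ref{LEMCOM} gives $e^\alpha\theta\ge ce^{-\alpha}h$ there, for all $t\in[0,T]$.
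\end{proof}

\section{Boundedness and unboundedness of the entropy in three dimensions}\label{SECENT}

Set $n=\frac1{\gamma-1}$, $\Theta=\rho_0^{\gamma-1}$, and $\vartheta(y,t)=\theta(X(y,t),t)$.

\begin{proof}[Proof of Theorem \ref{THMENT}]
Note that (H1) implies $\int\jp x^{-1}\rho_0\,dx<\infty$. So, under either hypothesis of the theorem, (c) forces $n>2$, and then (H2) holds. In that case (b) and the last assertion follow from Theorem \ref{THM3D} (ii), \eqref{FLOW}, and \eqref{ENT}. Clearly (b) implies (a). It remains to deduce (c) from (a).

\textbf{Step 1. Reformulation.} By (a), \eqref{ENT}, and \eqref{FLOW},
\begin{equation}\label{CMP}
\vartheta(y,t)\asymp\Theta(y),\qquad t_1\le t\le t_2,
\end{equation}
on $\{\rho_0>0\}$. At a boundary point of this set, $\vartheta$ would vanish, contrary to Lemma \ref{LEMPOS}. Thus $\rho_0>0$ everywhere, \eqref{CMP} holds on $\RR^3$, and $\Theta\to0$ at infinity.

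\textbf{Step 2. An integral inequality under (H1).} Theorem \ref{THMLOW} and \eqref{CMP} give $\Theta\ge c\jp y^{-1}$. This is the lower bound in (c), and it implies $n>2$.

By (H1) and the boundedness of $\rho$, the integrals $\int\rho|x-z|^{-1}dz$ and $\int\rho|x-z|^{-2}dz$ are uniformly bounded. Hence so is $\int\rho|\dot\theta||x-z|^{-1}dz$. Since $\theta$ vanishes at infinity, the Green formula on large balls yields, for a.e.\ $t$ and all $x$,
$$
4\pi\kappa\theta(x,t)=\int\frac{(\mathscr Q(\nabla u)-p\dv u-c_v\rho\dot\theta)(z,t)}{|x-z|}\,dz.
$$
Put $x=X(y,t)$ and $z=X(y',t)$, and integrate over $(t_1,t_2)$. Integration by parts in time, \eqref{LIP}, \eqref{FLOW}, and \eqref{CMP} show that, for a.e.\ $y'$,
$$
\bigg|\int_{t_1}^{t_2}\frac{\vartheta_t(y',t)}{|X(y,t)-X(y',t)|}\,dt\bigg|\le\frac{C\Theta(y')}{|y-y'|}.
$$
Using also $|p\dv u|\le Ca\rho\theta$, one obtains
$$
\Theta(y)\le C\int\frac{\rho_0\Theta(y')}{|y-y'|}\,dy'+C\int_{t_1}^{t_2}\!\!\int\frac{g^2(y',t)}{|y-y'|}\,dy'dt.
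$$
For any function $f$ and any $d>0$,
$$
\int\frac{f^2(y')}{|y-y'|}\,dy'\le Cd\|f\|_6^2+d^{-1}\|f\|_2^2,
$$
so this integral is at most $C\|f\|_2\|f\|_6$. Apply this to the restriction of $g$ to $\{|y'|>|y|/2\}$ and use Lemma \ref{LEMLAME}. Since $\sqrt{\rho_0}=\Theta^{n/2}$, it follows that, for $|y|\ge2$,
\begin{equation}\label{INT}
\Theta(y)\le\frac C{|y|}+C\int\frac{\rho_0\Theta(y')}{|y-y'|}\,dy'+C\sup_{|y'|>c_0|y|/2}\Theta^{\frac n2}(y').
\end{equation}

\textbf{Step 3. The upper bound under (H1).} For $\delta>0$, let $\omega=\jp y^{-1}+\delta$ and $S=\sup\Theta/\omega<\infty$. The inequality $\jp y\le\jp{y'}+|y-y'|$ gives
$$
\frac{\omega(y')}{|y-y'|}\le\omega(y)\Big(\frac1{|y-y'|}+\frac1{\jp{y'}}\Big).
$$
Also, $\omega(y')\le C\omega(y)$ if $|y'|>c_0|y|/2$. Let $r\ge1$ and split the integral in \eqref{INT} at $|y'|=r$. For $|y|\ge2r$, one gets $\Theta(y)\le(C_r+C\varepsilon_rS)\omega(y)$, where
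$$
\varepsilon_r=\sup_x\int_{|z|>r}\frac{\rho_0(z)}{|x-z|}\,dz+\sup_{|z|>c_0r}\Theta^{\frac n2-1}(z).
$$
Here $C_r$ is independent of $\delta$, and $C$ is independent of both $r$ and $\delta$. After enlarging $C_r$, the same bound holds for $|y|\le2r$.

By (H1), Step 1, and $n>2$, one has $\varepsilon_r\to0$ as $r\to\infty$. Fix $r$ with $C\varepsilon_r\le\frac12$. Then $S\le2C_r$, and letting $\delta\to0$ gives $\Theta\le C\jp y^{-1}$. This proves (c) under (H1).

\textbf{Step 4. The case $\rho_0=o(|x|^{-2})$ and $\gamma\ne\frac32$.} We show that \eqref{CMP} implies (H2), so that Steps 2 and 3 apply. By \eqref{FLOW}, $\rho=o(|x|^{-2})$ uniformly in $t$. In this step all constants are independent of the parameter $\delta>0$, and they depend on the parameter $\Lambda>0$ only where indicated.

Let $\beta>1$ and $m=\inf_y\jp y^\beta(\Theta+\delta)>0$. The function $\psi=e^{\Lambda(t-t_1)-\beta\alpha}|x|^{-\beta}$ satisfies
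$$
\LL\psi\le\big(\Lambda\rho-k\beta(\beta-1)|x|^{-2}\big)\psi\le0\quad\text{for }|x|\ge L_\Lambda,
$$
with some $L_\Lambda>1$. By \eqref{SUPSUB}, \eqref{CMP}, and Lemma \ref{LEMCOM}, $e^\alpha\theta+\delta\ge\min\{c_\Lambda,cm\}\psi$ for $|x|\ge L_\Lambda$ and $t_1\le t\le t_2$. Taking $t=t_2$, and using \eqref{CMP} and the positivity of $\Theta$ on compact sets, one finds
$$
m\ge\min\{c_\Lambda,\,ce^{\Lambda(t_2-t_1)}m\}.
$$
For a large fixed $\Lambda$, this forces $m\ge c_\Lambda$. Letting $\delta\to0$ gives $\rho_0\ge c_\Lambda^n\jp y^{-n\beta}$, so $n\beta>2$. As $\beta>1$ is arbitrary and $n\ne2$, it follows that $n>2$.

Now take $\beta\in(\frac12,1)$ with $n\beta>2$, and let
$$
S=\sup_y\frac{\Theta(y)}{\jp y^{-\beta}+\delta\jp y^{-1/2}},\qquad\Psi=e^{\alpha-\Lambda(t-t_1)}\big(|x|^{-\beta}+\delta|x|^{-\frac12}\big).
$$
By Proposition \ref{PROPV} and \eqref{CMP}, $S$ is finite. For a suitable $L_\Lambda>1$,
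$$
\LL\Psi\ge\big(k\beta(1-\beta)|x|^{-2}-\Lambda\rho\big)\Psi\ge0\quad\text{for }|x|\ge L_\Lambda.
$$
Proposition \ref{PROPV} and Lemma \ref{LEMCOM} give $e^{-\alpha}\theta-V\le(C_\Lambda+CS)\Psi$ for $|x|\ge L_\Lambda$ and $t_1\le t\le t_2$. Taking $t=t_2$ and using $V\le C\jp x^{-1}$, one finds
$$
S\le C_\Lambda+Ce^{-\Lambda(t_2-t_1)}S.
$$
For a large fixed $\Lambda$, this bounds $S$ independently of $\delta$. Hence $\rho_0=O(\jp y^{-n\beta})$, which is (H2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
(i) Here $n>2$. Let $\theta_0$ be smooth and positive, with $\theta_0=|x|^{-1}$ for $|x|\ge1$. Let $u_0\in C_c^\infty$ and $\rho_0=\varepsilon\theta_0^n$, with $\varepsilon>0$. Then $\rho_0\in H^1\cap W^{1,6}$ and $\theta_0\in D_0^1\cap D^{2,2}$. The function $\Delta\theta_0$ has compact support, and $\rho_0^{-1/2}\nabla(\rho_0\theta_0)=O(|x|^{-2-n/2})$. So \eqref{COM} holds and a strong solution exists. It is global if $2\mu>\lambda$ and $\varepsilon$ is small, because $\mathscr N_0=O(\varepsilon^2)$. The initial entropy is constant, and (H0), (H2), and (c) hold. Theorem \ref{THMENT} gives $s\in L^\infty(\RR^3\times(0,T))$.

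(ii) Finite mass implies (H1). If the entropy is bounded on some time interval, Theorem \ref{THMENT} gives $\rho_0\asymp\jp x^{-n}$. This is integrable only if $n>3$, that is, $\gamma<\frac43$. Conversely, for such $\gamma$ the solutions constructed in (i) have finite mass.
\end{proof}

\end{document}
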